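# Stage Complexity and Code Structure in Zero-Error Sparsity-Constrained Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group testing identifies up to $d$ defective items among $n$ from pooled tests. We study exact, zero-error recovery when each item may be tested at most $\gamma$ times, and ask how much adaptivity is needed to use the fewest tests.

For $\gamma\sim g\log_2(n/d)$ with any fixed $g\in(0,\frac12)$, and every $d\ge2$, we show that the best algorithm with $s$ stages exceeds the counting bound by a factor $1+e^{-\Theta(s)}$. Thus $\Theta(\log\frac1\epsilon)$ stages are necessary and sufficient to come within a factor $1+\epsilon$ of the optimum, and no fixed number of stages is asymptotically optimal. The converse is non-asymptotic. It also applies without any sparsity constraint when the number of defectives is uncertain by a factor of two.

For a single stage, we show that every competitive $d$-disjunct matrix contains a constant-weight error-correcting code whose minimum distance alone certifies disjunctness of order $\Omega(d/\log\log d)$. The code-based method of Kautz and Singleton is therefore essentially universal. Moreover, if the Gilbert–Varshamov bound for constant-weight codes has the correct order, then the rate of $d$-disjunct matrices is $\Theta(1/d^2)$.

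## I. Introduction

A group test is applied to a pool of items, and reports whether the pool contains a defective. The task is to find all defectives with few tests. The problem originates in blood screening [1], and now arises throughout information theory and computer science [2].

Besides tests, two other resources are often scarce. The first is the sample itself, which can be split only a limited number of times. This is the *$\gamma$-divisible items* model of Gandikota et al. [3]. The second is time, since tests that depend on earlier outcomes must wait for them. Tan and Scarlett [4] initiated the study of adaptive testing with $\gamma$-divisible items. They proved a counting bound, and gave a $\gamma$-stage algorithm within a constant factor of it.

This paper has two goals: (i) to determine how many stages are needed to remove that constant factor when $\gamma$ is logarithmic; and (ii) to describe the structure of the best zero-error designs when only one stage is allowed.

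### A. Problem Setup

The items are $[n]=\{1,\dots,n\}$, and the defective set $\mathcal D\subseteq[n]$ is an arbitrary set of size at most $d$, where $d<n$. A test is a subset of $[n]$. It is positive if it meets $\mathcal D$, and negative otherwise.

An *$s$-stage algorithm* performs its tests in at most $s$ batches. Each batch, including its size, is a deterministic function of the outcomes of the earlier batches. We require *zero error*: the outcomes must determine $\mathcal D$ in every case.

**Testing constraint.** In every execution, each item appears in at most $\gamma$ tests in total. We write $T_s(n,d,\gamma)$ for the smallest worst-case number of tests among $s$-stage algorithms obeying this constraint.

### B. Related Work

At most $\gamma d$ tests can be positive, which limits the number of outcome sequences and gives the following bound.

**Theorem 1** ([4]). *A zero-error adaptive algorithm with $\gamma$-divisible items and $T$ tests satisfies $\sum_{i\le\gamma d}\binom Ti\ge\binom nd$.*

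To make this explicit, let $L=\log(n/d)$ and let $h$ be the binary entropy function. When $\gamma<\frac12\log_2(n/d)$, define $q\in(0,\frac12)$ and $T^*$ by
$$\frac{h(q)}q=\frac L\gamma,\qquad T^*=\frac{\gamma d}q. \tag{1}$$
Theorem 1 implies $T\ge T^*$, and we call $T^*$ the *counting bound*.

The splitting algorithm of [4], which is related to that of Li [5], uses $\gamma$ stages and about $\gamma d(n/d)^{1/\gamma}$ tests. This exceeds $T^*$ by the factor $(1-q)^{-(1-q)/q}$, which lies between $2$ and $e$. The same gap remains in the follow-up work [6]. De Bonis [7] studies the related constraint of few positive outcomes.

Without constraints, Hwang's algorithm [8] uses $(1+o(1))\,d\log_2(n/d)$ tests, and two stages suffice to come within a constant factor [9]. For a random defective set, two stages attain the optimal constant [10]. The same holds with zero error for two defectives [11]. Damaschke and Sheikh Muhammad [12] showed that deterministic algorithms with no prior bound on $|\mathcal D|$ need an unbounded number of stages to be order-optimal. We are not aware of an earlier result ruling out every fixed number of stages when $d$ is given.

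For one stage, the relevant objects are *$d$-disjunct* matrices. These are families of sets $A_1,\dots,A_n\subseteq[t]$, the columns, none of which is covered by $d$ or fewer of the others. Such a matrix identifies any $d$ defectives with $t$ tests. Conversely, any design that does so is $(d-1)$-disjunct [13]. Let $R(d)$ be the limit superior of $(\log n)/t$ over $d$-disjunct matrices as $t\to\infty$.

**Theorem 2** ([14]–[17]). *There are absolute constants $c,C>0$ such that $c/d^2\le R(d)\le C(\log d)/d^2$ for all $d\ge2$.*

The logarithmic gap has been open since 1982. Kautz and Singleton [13] build disjunct matrices from error-correcting codes, and codes on the Gilbert–Varshamov bound attain the lower bound in Theorem 2 [18]. Disjunct matrices with $\gamma$-divisible items are studied in [19].

### C. Overview of the Paper

- In Section II we treat the adaptive setting. Theorem 3 shows that $T_s\ge(1+C^{-s})T^*$, with $C$ depending only on $q$. Theorem 4 gives an algorithm whose excess over $T^*$ also decays exponentially in $s$. Together they determine the stage complexity (Corollary 1). Theorem 5 carries the converse over to unconstrained testing with an uncertain number of defectives.
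- In Section III we treat the non-adaptive setting. Theorem 6 extracts an error-correcting code from an arbitrary disjunct matrix, without increasing the number of tests or any column weight. Corollary 2 and Theorem 7 use this to reduce the gap in Theorem 2 to a question about codes.

Our results have two limitations. The tight stage bound is for logarithmic $\gamma$, and does not settle the case $\gamma=o(L)$. Also, Theorem 7 closes the gap in Theorem 2 only under a hypothesis on codes. All other results are unconditional.

**Notation.** Logarithms without a subscript are natural. We write $H$ for entropy, and $D(p\|p')$ for the binary relative entropy. Pinsker's inequality states that $D(p\|p')\ge2(p-p')^2$.

## II. The Adaptive Setting

### A. Information-Theoretic Lower Bound for $s$ Stages

With $q$ as in (1), set
$$\beta=\log\frac{1-q}q,\qquad c_q=q^2\min\Big\{\frac\beta{288},\frac12\Big\},\qquad C_q=1+\frac{3\log2}{c_q}.$$

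**Theorem 3** (Converse for $s$ stages). *For all $n>d\ge2$, all $1\le\gamma<\frac12\log_2(n/d)$, and all $s\ge1$,*
$$T_s(n,d,\gamma)\ge\big(1+C_q^{-s}\big)\,T^*.$$

*Proof.* See Section II-D. ∎

The idea is that the counting bound leaves no room for two defectives to share a test. Sharing spends two uses of defective items to produce one positive outcome. An algorithm can avoid it only after it has separated the defectives.

We run the algorithm on about $d/2$ random defectives. At a chosen stage we add the remaining defectives as *twins*, drawn independently from the posterior law of a single defective. The twins are consistent with all earlier outcomes, and they force a constant loss in every test of that stage. Their price in entropy is proportional to what the algorithm has already learned. Hence the information gathered can grow by only a constant factor per stage. Posterior resampling is a standard device; what matters here is that it can be applied separately at each stage.

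### B. Adaptive Algorithm with Few Stages

**Theorem 4** (Achievability). *Fix $g\in(0,\frac12)$, and suppose that $n/d\to\infty$ and $\gamma=(g+o(1))\log_2(n/d)$. There is a constant $A=A(g)$ with the following property. For every fixed $\epsilon\in(0,1/A)$ and all sufficiently large $n/d$, Algorithm 1 recovers $\mathcal D$ with zero error, tests each item at most $\gamma$ times, and uses at most $A\log\frac1\epsilon$ stages and $(1+A\epsilon)T^*$ tests.*

*Proof.* See Section II-E. ∎

The algorithm divides the budget $\gamma$ into portions $w_1,\dots,w_K$, which first grow and then shrink geometrically. It splits the items into $d$ groups of size at most $\lceil n/d\rceil$. Within each group, the items receive distinct labels $(\sigma_1,\dots,\sigma_K)$, where $\sigma_i$ is a $w_i$-element subset of $[t_i]$. A *cell of depth $i$* is the set of items in one group with given values of $\sigma_1,\dots,\sigma_i$. A cell is *positive* if it contains a defective.

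The subroutine $\mathrm{Search}(k)$ takes a collection of disjoint cells and runs in two stages. It either returns exactly the positive cells or reports failure, and it can fail only if more than $k$ cells are positive. The subroutine and the parameters $w_i,t_i,\theta$ are specified in Section II-E.

---

**Algorithm 1: Few-stage algorithm for $\gamma$-divisible items**

1. Test the $d$ groups, and put the positive ones on a list as cells of depth $0$.
2. For $i=1,\dots,K-1$, let $r_i$ be the current length of the list, and do the following.
   - (a) For each listed cell of depth $i-1$, perform $t_i$ tests, placing each of its items in the tests indexed by $\sigma_i$.
   - (b) If exactly $w_i$ of a cell's tests are positive, replace it by the child whose label $\sigma_i$ is that set. Otherwise call the cell *split*. Let $F_i$ be the number of split cells.
   - (c) If $F_i>0$, replace the split cells by their positive descendants of depth $i+1$. To find these, first run $\mathrm{Search}(\lfloor2\theta(d-r_i)\rfloor)$, provided that $F_i\le\theta(d-r_i)$. If this call is skipped or fails, run $\mathrm{Search}(2(d-r_i))$.
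3. Replace the listed cells of depth $K-1$ by their positive children, using $\mathrm{Search}(d)$.
4. Return the items in the listed cells.

---

Recognizing a single label from the weight of the outcome is a familiar technique; see, for example, [20]. The subroutine is a two-stage scheme of the kind introduced in [9].

**Corollary 1** (Stage complexity). *In the regime of Theorem 4 with $d\ge2$, there are constants $a_1,a_2>0$ and $s_0$, depending only on $g$, such that for each fixed $s\ge s_0$ and all sufficiently large $n/d$,*
$$1+e^{-a_1s}\le\frac{T_s(n,d,\gamma)}{T^*}\le1+e^{-a_2s}.$$
*In particular, the fully adaptive optimum is $(1+o(1))T^*$, and coming within a factor $1+\epsilon$ of it takes $\Theta(\log\frac1\epsilon)$ stages.*

*Proof.* In this regime $q$ converges to a point of $(0,\frac12)$, so $C_q$ is bounded. Apply Theorem 3, and apply Theorem 4 with $\epsilon=e^{-s/A}$. ∎

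*Comparisons.* The algorithm of [4] uses $\Theta(\log(n/d))$ stages and more than $2T^*$ tests in this regime. Algorithm 1 gets arbitrarily close to $T^*$ with a number of stages independent of $n$ and $d$. On the other hand, Theorem 3 holds already for $d=2$, where two stages are asymptotically optimal without the constraint [11].

### C. An Uncertain Number of Defectives

Now drop the divisibility constraint. Splitting the items into $d$ groups and applying binary search finds $k\le d$ defectives with $k\log_2(n/d)+O(d)$ tests. This is asymptotically optimal for $k=d/2$ and $k=d$ simultaneously. No fixed number of stages can match that guarantee.

**Theorem 5** (Converse for an uncertain count). *Let $d$ be even. Suppose that an $s$-stage zero-error algorithm uses at most $(1+\epsilon)k\log_2(n/d)$ tests whenever $|\mathcal D|\le k$, for both $k=d/2$ and $k=d$. Then $\epsilon\ge420^{-s}$.*

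*Proof.* See Section II-F. ∎

### D. Proof of Theorem 3 (Converse for $s$ Stages)

Fix an $s$-stage algorithm that uses at most $T$ tests. Put $a=\log\frac1{1-q}$. For every $p\in[0,1]$,
$$h(p)=a+\beta p-D(p\|q). \tag{2}$$
Taking $p=q$ and using (1) gives
$$aT^*+\beta\gamma d=dL. \tag{3}$$

**The first run.** Let $m=\lfloor d/2\rfloor$, so that $d/3\le m\le d-m$. Let $X=(X_1,\dots,X_m)$ have independent uniform entries in $[n]$, and run the algorithm on the set $\{X_1,\dots,X_m\}$.

Let $Y_{<\tau}$ denote the outcomes of the stages before stage $\tau$, and put $I_\tau=H(Y_{<\tau})$. Let $b_\tau$ be the number of tests in stage $\tau$, which is a function of $Y_{<\tau}$. Then
$$I_1=0,\qquad I_{\tau+1}\le I_\tau+(\log2)\,\mathbb E b_\tau,\qquad I_{s+1}\ge mL. \tag{4}$$
For the last inequality, note that the outcomes determine the set, and at most $m^m$ tuples give the same set. Thus $I_{s+1}\ge m\log(n/m)$.

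**The second run.** Fix $\tau\in[s]$. Given $Y_{<\tau}$, all the $X_j$ have the same conditional law $\mu$, by symmetry. Draw twins $X'=(X_1',\dots,X_{d-m}')$ independently from $\mu$, conditionally independently of $X$. Let $\mathcal D$ be the set of all entries of $X$ and $X'$, so that $|\mathcal D|\le d$.

An item in the support of $\mu$ lies in no negative test of the first $\tau-1$ stages. By induction over these stages, the run on $\mathcal D$ therefore also has outcomes $Y_{<\tau}$, and it performs the same tests in stage $\tau$.

Subadditivity gives $H(X_1\mid Y_{<\tau})\ge H(X\mid Y_{<\tau})/m$. Hence
$$H(X,X'\mid Y_{<\tau})\ge\frac dmH(X\mid Y_{<\tau})=d\log n-\frac dmI_\tau.$$
At most $d^d$ tuples give the same set, so
$$H(\mathcal D\mid Y_{<\tau})\ge dL-\frac dmI_\tau\ge dL-3I_\tau. \tag{5}$$

**Information in the remaining tests.** Consider a test of the second run in stage $\tau$ or later. Condition on the outcomes of the stages preceding it. Let $p$ be the probability that it is positive, and let $\bar N\ge p$ be the expected number of entries of $(X,X')$ that it contains, counted with multiplicity. Define its *loss* as
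$$\ell=D(p\|q)+\beta(\bar N-p)\ge0.$$
By (2), $h(p)=a+\beta\bar N-\ell$.

Each of the $d$ entries lies in at most $\gamma$ tests, so $\mathbb E\sum\bar N\le\gamma d$. The outcomes determine $\mathcal D$. Using the chain rule across stages and subadditivity within each stage, we obtain
$$H(\mathcal D\mid Y_{<\tau})\le\mathbb E\sum h(p)\le aT+\beta\gamma d-\mathbb E\sum_{\text{stage }\tau}\ell. \tag{6}$$

**Every test in stage $\tau$ has loss at least $c_q$.** Condition on $Y_{<\tau}$ and fix such a test. Let $z$ be its $\mu$-measure. Let $u$ be the probability that it contains an entry of $X$, and $v$ the probability that it contains an entry of $X'$. Then $u\le mz$ and $v\le(d-m)z$. Since the twins are independent,
$$v=1-(1-z)^{d-m}\ge1-e^{-u}\ge u/2,\qquad 1-p=(1-u)(1-v). \tag{7}$$
Also $\bar N=dz$, and so
$$\bar N-p=(mz-u)+\big((d-m)z-v\big)+uv,$$
where all three terms are nonnegative.

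If $p<q/2$, then $\ell\ge q^2/2$ by Pinsker's inequality. Otherwise $mz\ge dz/3\ge p/3\ge q/6$, and there are two cases:

- If $u\le q/12$, then $mz-u\ge q/12$.
- If $u>q/12$, then $uv\ge u^2/2\ge q^2/288$.

In both cases $\ell\ge\beta q^2/288$. Thus $\ell\ge c_q$ always.

**Combining the bounds.** Put $\Delta=a(T-T^*)/3$. From (3), (5) and (6),
$$c_q\,\mathbb Eb_\tau\le3(I_\tau+\Delta).$$
This holds for every $\tau$, so (4) gives $I_{\tau+1}+\Delta\le C_q(I_\tau+\Delta)$. Iterating,
$$(C_q^s-1)\Delta\ge I_{s+1}\ge\frac{dL}3\ge\frac{aT^*}3.$$
Therefore $T-T^*\ge C_q^{-s}T^*$. ∎

### E. Proof of Theorem 4 (Adaptive Algorithm Performance)

Here $q$ converges to a point of $(0,\frac12)$ depending on $g$. All constants depend only on $g$, and $n/d$ is taken large in terms of $g$ and $\epsilon$.

**Lemma 1.** *For every $B>0$ there is a constant $C_1\ge1$ with the following property. For all integers $k,w\ge1$ and any collection of $N\le ke^{Bw}$ disjoint cells, $\mathrm{Search}(k)$ can be implemented with at most $C_1kw$ tests, and at most $w+1$ tests per item.*

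*Proof.* Fix an integer $C_0>e^{2B+2}$. Take $w$ blocks of $C_0k$ tests each, and put each cell in one uniformly random test of each block. Say that a cell *survives* if all its tests are positive.

Let $P$ and $Q$ be disjoint collections of $k$ cells. If the positive cells are exactly those of $P$, then all cells of $Q$ survive with probability at most $C_0^{-kw}$. There are at most $(eN/k)^{2k}\le e^{2(B+1)kw}$ pairs $(P,Q)$. Hence some design has no pair for which all of $Q$ survives.

For this design, at most $k$ positive cells leave fewer than $2k$ survivors. Otherwise we could enlarge the positive collection to size $k$ using survivors, which does not change the outcomes, and still have $k$ further survivors.

The first stage applies this design. If at least $2k$ cells survive, we report failure. Otherwise the second stage tests each survivor separately. Positive cells always survive, so the answer is then exact. Take $C_1=C_0+2$. ∎

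**Parameters.** Choose a constant $B\ge24/q$, let $C_1$ be given by Lemma 1, and set
$$\theta=\frac1{4C_1},\qquad\eta=\frac1{32C_1^2}.$$
Assume $\epsilon\le\eta/2$. Write $\Omega_i=\omega_1+\dots+\omega_i$, with $\Omega_0=0$. As long as $1-\Omega_{i-1}>\epsilon$, define
$$\omega_i=\min\Big\{\eta(\epsilon+\Omega_{i-1}),\ \frac{1-\Omega_{i-1}}2\Big\}.$$
At the first index $K$ with $1-\Omega_{K-1}\le\epsilon$, set $\omega_K=1-\Omega_{K-1}$.

Each step before the last either multiplies $\epsilon+\Omega_i$ by $1+\eta$ or halves $1-\Omega_i$. Hence $K=O(\log\frac1\epsilon)$. Since $\epsilon\le\eta/2$, step $K-1$ is a halving step, so $\omega_K=\omega_{K-1}$. All ratios $\omega_{i+1}/\omega_i$ lie in $[\frac12,1+\eta]$.

Put
$$w_i=\lfloor\omega_i(\gamma-1)\rfloor,\qquad t_i=\Big\lceil\frac{(1+\epsilon)w_i}q\Big\rceil,\qquad M_i=\binom{t_i}{w_i}.$$
For large $n/d$,
$$\frac{w_i}3\le w_{i+1}\le2w_i,\qquad w_i\le2\eta\Big(\epsilon\gamma+\sum_{j<i}w_j\Big)\quad(i<K). \tag{8}$$
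Moreover, $w_K\le\epsilon\gamma$, and $\log M_i\le t_i\log2\le2w_i/q$ for all $i$.

**There are enough labels.** The derivative of $h(x)/x$ is $x^{-2}\log(1-x)\le-1/x$. Using $\binom tw\ge e^{th(w/t)}/(t+1)$ and $w_i/t_i\le q/(1+\epsilon)$, we get
$$\sum_i\log M_i\ge(\gamma-1-K)\Big(\frac L\gamma+\log(1+\epsilon)\Big)-O(K\log L)\ge L+1.$$
Thus $\prod_iM_i\ge\lceil n/d\rceil$.

**Correctness.** We maintain the invariant that the listed cells are disjoint and positive, and that together they contain $\mathcal D$. In particular $r_i\le d$. At the start of iteration $i$, every listed cell has depth $i-1$ or $i$.

In step 2(a), a cell's positive tests form the union of the labels $\sigma_i$ of its defectives. This union has size $w_i$ exactly when those labels all agree. So step 2(b) is correct, and every split cell has at least two positive descendants.

Let $\nu_i$ be the increase in the length of the list when the split cells are replaced. Then
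$$F_i\le\nu_i\le d-r_i.$$
The number of positive descendants is $F_i+\nu_i\le2\nu_i$. Consequently, the second call in step 2(c) never fails, and it is made only when
$$\nu_i>\theta(d-r_i). \tag{9}$$
The call in step 3 never fails either. A cell of depth $K$ contains at most one item, so the output is $\mathcal D$.

**Divisibility and stages.** In step 2(c), apply Lemma 1 with $w=\lfloor w_{i+1}/2\rfloor-1$, which satisfies $w_{i+1}/3\le w\le w_i$. Both calls have $k\ge F_i$. By (8), the number of candidate cells is
$$F_iM_iM_{i+1}\le ke^{8w_{i+1}/q}\le ke^{Bw},$$
as the lemma requires.

The two calls together use each item at most $2(w+1)\le w_{i+1}$ times. The resulting cells have depth $i+1$, so they skip the iteration, or the final step, to which $w_{i+1}$ was allotted. In step 3, apply Lemma 1 with $w=\lfloor w_K/2\rfloor-1$.

Each item is therefore tested at most $1+\sum_iw_i\le\gamma$ times. The number of stages is at most $1+5K=O(\log\frac1\epsilon)$.

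**Number of tests.** In iteration $i$, step 2(a) uses at most $r_it_i$ tests. The first call in step 2(c) uses at most
$$2\theta C_1(d-r_i)w_i=\tfrac12(d-r_i)w_i$$
tests. By (8) and (9), the second call uses at most
$$2C_1(d-r_i)w_i\le8C_1^2\nu_iw_i\le\frac{\nu_i}2\Big(\epsilon\gamma+\sum_{j<i}w_j\Big).$$
Since $\sum_i\nu_i\le d$ and $\sum_{i>j}\nu_i\le d-r_j$, all the second calls together use at most
$$\frac{\epsilon\gamma d}2+\frac12\sum_{j<K}(d-r_j)w_j$$
tests. In other words, the searches are paid for by the tests saved while the list was short.

As $w_i\le t_i$, the total number of tests is at most
$$d+d\sum_{i<K}t_i+\frac{\epsilon\gamma d}2+C_1dw_K\le(1+\epsilon)\frac{\gamma d}q+(K+1)d+(C_1+1)\epsilon\gamma d.$$
This is $(1+O(\epsilon))T^*$, because $\gamma\to\infty$. ∎

### F. Proof of Theorem 5 (Converse for an Uncertain Count)

Use the two runs of Section II-D with $m=d/2$. Relations (4), (5) and (7) did not use divisibility, so they still hold. Fix $\tau$, and recall that $h(p)=\log2-D(p\|\frac12)$.

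The first run uses at most $(1+\epsilon)mL/\log2$ tests, and its outcomes have entropy at least $mL$. The second run uses at most $(1+\epsilon)dL/\log2$ tests, and (5) gives $H(\mathcal D\mid Y_{<\tau})\ge dL-2I_\tau$. Bounding the entropies test by test, as in (6), we obtain
$$\mathbb E\sum_{\text{stage }\tau}D(u\|\tfrac12)\le\epsilon mL,\qquad\mathbb E\sum_{\text{stage }\tau}D(p\|\tfrac12)\le2\epsilon mL+2I_\tau.$$

If $u\ge0.45$, then (7) gives $1-p\le0.55\,e^{-0.45}<0.45$. So at least one of $u$ and $p$ differs from $\frac12$ by at least $0.05$. By Pinsker's inequality, $D(u\|\frac12)+D(p\|\frac12)\ge\frac1{200}$.

With $\Delta=\frac32\epsilon mL$, it follows that $\mathbb Eb_\tau\le400(I_\tau+\Delta)$. By (4), $I_{\tau+1}+\Delta\le280(I_\tau+\Delta)$. Hence $mL\le(280^s-1)\Delta$, and so $\epsilon\ge\frac23\cdot280^{-s}\ge420^{-s}$. ∎

## III. The Non-Adaptive Setting

### A. Disjunct Matrices Contain Error-Correcting Codes

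Call a family of subsets of $[t]$ a *$d$-code* if its members have a common size $w$, and any two of them share fewer than $w/d$ points. This is a minimum-distance condition on a constant-weight code. Every $d$-code is $d$-disjunct [13]. We prove an approximate converse.

**Theorem 6** (Code extraction). *Let $A_1,\dots,A_n\subseteq[t]$ be $d$-disjunct with $|A_x|\le\gamma$ for all $x$, where $d\ge4$ and $n\ge\max\{d,4et\}$. Let $k$ be the largest integer in $[t]$ with $(et/k)^k\le n/4$, and put*
$$W=\min\Big\{\gamma,\frac{2t}d\Big\},\qquad J=\Big\lceil\log_2\frac W{k\lfloor d/4\rfloor}\Big\rceil.$$
*Then $J\ge1$, and there are at least $n/(4W)$ indices $x$ with subsets $B_x\subseteq A_x$ of a common size $w\ge1$ such that*
$$\Big(\frac d{4J}-1\Big)|B_x\cap B_y|<w\qquad(x\ne y).$$
*If $t=O(d^2\log n)$, then $J=O(\log\log d)$.*

*Proof.* See Section III-B. ∎

The condition $t=O(d^2\log n)$ only asks that the matrix be competitive with a random one. The extraction deletes columns and turns ones into zeros, so it preserves both the divisibility constraint and any bound on the test sizes.

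Let $R_{\rm code}(d)$ be defined like $R(d)$, but for $d$-codes.

**Corollary 2.** *There is an absolute constant $c>0$ such that, for all large $d$,*
$$R_{\rm code}(d)\le R(d)\le R_{\rm code}\Big(\Big\lfloor\frac{cd}{\log\log d}\Big\rfloor\Big).$$

*Proof.* Only the second inequality needs an argument. By Theorem 2, matrices approaching the rate $R(d)$ satisfy $t=O(d^2\log n)$. Apply Theorem 6 with $\gamma=t$. The factor $4W$ does not affect the rate. ∎

This has a geometric consequence. The normalized indicator vectors of the $B_x$ form a spherical code of rate $R(d)$, with inner products at most $\varphi=O((\log\log d)/d)$. The classical existence bound for such codes gives rate $(\frac12+o(1))\varphi^2$ [21]. So if $d^2R(d)/(\log\log d)^2$ is unbounded, then that bound can be beaten by an unbounded factor in the exponent.

With constant-weight codes, the doubly logarithmic loss can be avoided. Let $S(\omega,\lambda)$ be the largest asymptotic rate $(\log n)/t$ of families of subsets of $[t]$ with a common size $(\omega+o(1))t$ and pairwise intersections at most $\lambda t$. The Gilbert–Varshamov argument gives
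$$S(\omega,\lambda)\ge\lambda\log\frac\lambda{e\omega^2}\qquad(0<\lambda<\omega).$$
The hypothesis below says that this bound has the correct order.

**Theorem 7** (Conditional optimality of random designs). *Suppose there is a constant $\kappa$ such that*
$$S(\omega,\lambda)\le\kappa\lambda\log\Big(e+\frac\lambda{\omega^2}\Big)\qquad\text{for all }0<\lambda<\omega<1. \tag{10}$$
*Then $R(d)=\Theta(1/d^2)$.*

*Proof.* See Section III-C. ∎

In the other direction, suppose that (10) fails by an unbounded factor with $\omega=\Theta(1/d)$ and $\lambda=\omega/(2d)$. The corresponding families are $d$-codes, so $d^2R(d)$ is unbounded.

### B. Proof of Theorem 6 (Code Extraction)

The first two steps use the heavy-column and private-subset arguments familiar from [15]–[17]. The third step extracts the code. Put $m=\lfloor d/4\rfloor$.

**Removing heavy columns.** While some column has more than $2t/d$ remaining points, delete that column and delete its points from the ground set. This happens fewer than $d/2$ times, so at least $n/2$ columns remain.

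Denote the remaining sets by $A_x'$. Each has size at most $W$. None is covered by $2m$ of the others, since adding the deleted columns would give a cover of $A_x$ by at most $d$ columns.

**Removing columns with small private subsets.** Call $x$ *exceptional* if some subset of $A_x'$ of size at most $k$ lies in no other $A_y'$. Distinct exceptional indices have distinct such subsets, so there are at most
$$\sum_{i\le k}\binom ti\le\Big(\frac{et}k\Big)^k\le\frac n4$$
of them. Thus at least $n/4$ remaining indices are non-exceptional.

**Greedy covering.** Fix a non-exceptional $x$, and let $U_0=A_x'$. For $i\ge1$, choose $y_i\ne x$ to maximize $\delta_i=|U_{i-1}\cap A_{y_i}'|$, and put $U_i=U_{i-1}\setminus A_{y_i}'$. Then $\delta_1\ge\delta_2\ge\cdots$.

We claim that $|U_m|>km$. Otherwise $U_m$ splits into at most $m$ sets of size at most $k$. Each lies in another column, so $A_x'$ would be covered by $2m$ others.

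The sizes $|U_0|,\dots,|U_m|$ therefore lie in $(km,W]$, which shows that $J\ge1$. This interval is covered by the bands
$$\big(2^{-j-1}W,\ 2^{-j}W\big],\qquad j=0,\dots,J-1.$$
Let $u_j$ be the number of indices $i\in\{0,\dots,m\}$ with $|U_i|$ in band $j$, so that $\sum_ju_j=m+1$.

Suppose that $u_j\ge2$, and let $U_i$ be the last of these sets in band $j$. The $u_j-1$ steps inside the band remove fewer than $2^{-j-1}W<|U_i|$ points in total. Each of them removes at least $\delta_{i+1}$ points. By the definition of $\delta_{i+1}$,
$$(u_j-1)\,|U_i\cap A_y'|<|U_i|\qquad\text{for every }y\ne x. \tag{11}$$
This also holds trivially when $u_j=1$.

Some band has $u_j\ge(m+1)/J>d/(4J)$. Let $B_x$ be the last set in that band. There are at most $W$ possible values of $|B_x|$, so at least $n/(4W)$ indices share one value $w$. Since $B_y\subseteq A_y'$, the required inequality follows from (11).

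**The size of $J$.** Suppose that $t\le Ad^2\log n$ for a constant $A$, and put $r=t/k$. If $k=t$, then $r=1$. Otherwise, the maximality of $k$ gives
$$\log n<\log4+(k+1)\log\frac{et}{k+1}\le4k\log(er).$$
Hence $r\le4Ad^2\log(er)$, and so $r=O(d^2\log d)$. As $m\ge d/8$,
$$\frac W{km}\le\frac{16r}{d^2}=O(\log d).$$
Thus $J=O(\log\log d)$. ∎

### C. Proof of Theorem 7 (Conditional Optimality of Random Designs)

By Theorem 2, it suffices to prove $R(d)=O(1/d^2)$ for large $d$. Take $d$-disjunct matrices with $t\to\infty$ and $(\log n)/t\to R(d)$. Repeat the construction of Section III-B with $W=2t/d$. We change only the choice of band.

Since $J=O(\log\log d)$, we have
$$\sum_{j<J}(u_j-1)=m+1-J\ge m/2.$$
Because $\sum_{j\ge0}(j+1)^{-2}<2$, every non-exceptional index has a band $j$ with
$$u_j-1\ge\frac m{4(j+1)^2}\ge\frac d{32(j+1)^2}.$$
Take $B_x$ to be the last set in such a band. As before, keep at least $n/(4W)$ indices with a common size $w$. This size determines $j$.

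Along a subsequence, $j$ is fixed and $w/t\to\omega\in[2^{-j}/d,\ 2^{1-j}/d]$. By (11), the pairwise intersections are eventually at most $\lambda t$, where
$$\lambda=\frac{33(j+1)^2\omega}d.$$
For large $d$ we have $\lambda<\omega$, since $j<J$. Hypothesis (10) now gives
$$R(d)\le S(\omega,\lambda)\le\frac{66\kappa}{d^2}\,(j+1)^2\,2^{-j}\log\big(e+33(j+1)^22^j\big).$$
The factor depending on $j$ is bounded by an absolute constant, so $R(d)=O(\kappa/d^2)$. ∎

## IV. Conclusion

For zero-error group testing with $\gamma\sim g\log_2(n/d)$ and $g<\frac12$, the counting bound is asymptotically attainable, but only with an unbounded number of stages. The optimal excess decays exponentially in the number of stages. With a single stage, general disjunct matrices are no more powerful than error-correcting codes, up to a factor $O(\log\log d)$ in $d$.

Three questions remain open. The constant in Theorem 3 degenerates as $q\to0$, so the stage complexity for $\gamma=o(\log(n/d))$ is undetermined. It also degenerates as $q\to\frac12$, so we do not know whether a fixed number of stages attains the counting bound for every known $d$ without constraints. Finally, the unconditional order of $R(d)$ is still unknown. By Section III, improving either side of Theorem 2 by an unbounded factor would improve the corresponding bound for constant-weight codes.
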